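\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\St}{St}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{Calibrations without calibrated cycles in compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every special unitary or orthogonal group of sufficiently large rank has a nonzero rational homology class of which no positive multiple is represented by a calibrated cycle. The proof determines the comass and the maximal planes of a family of bi-invariant forms, and shows that no submanifold is tangent to these planes.
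\end{abstract}

\section{Introduction}

A calibration in the sense of Harvey and Lawson \cite{HL} proves that a cycle has least volume in its real homology class. On a compact simple Lie group $G$ with a bi-invariant metric, any calibration can be averaged to give a bi-invariant one. This suggests a way of solving the Plateau problem in each class: find the planes on which an invariant form is largest, and then find the cycles tangent to them.

The approach goes back to D\`ao Trong Thi \cite{D}. Tasaki \cite{T} carried it out for the Cartan 3-form and its Hodge dual (see also \cite{OT}), which accounts for all the homology when the rank is two. X.\,Liu \cite{XL},\cite{XL1} studied invariant forms obtained by averaging, and submanifolds whose Gauss map lies in an adjoint orbit. Hitchin \cite{H} applied Liu's averaging to groups acting on spheres, and asked whether the summands of $\lie{g}$ under the principal three-dimensional subgroup lead to further calibrated submanifolds.

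Behind this work lies the question of whether calibrated cycles suffice. Let $\vol(x)$ be the least volume of an integral cycle in the class $x$, and let $\Vert x\Vert$ be the best lower bound for it that a calibration can give. Is every rational class a positive combination of cycles calibrated by one form, so that $\vol(kx)=k\Vert x\Vert$ for some $k$?

We prove that the answer is no for all but finitely many groups of types $A$, $B$ and $D$. Each has an integral class $x$ with
$$\vol(kx)>k\Vert x\Vert\qquad\hbox{for every }k\ge 1.$$
In $SU(N)$, for $N$ large, one can take the Pontryagin product of the generator of degree $2N-1$ with \emph{any} nonzero class of a fixed positive degree. In $SO(2\ell)$ the obstruction comes from the plane spanned by a highest root subalgebra $\lie{su}(2)$ and the summand which Hitchin associates to the Euler class. It is a calibrated plane, but no submanifold, however small, has all its tangent planes conjugate to it. The precise statement is Theorem \ref{main}.

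Gaps of this kind are known in other settings. The closest are Lawson's examples on flat tori \cite{La} and the first Pontryagin form on the Grassmannian of 3-planes in $\R^7$, for which see \cite{GMM},\cite{Gu},\cite{P}. Z.\,Liu \cite{ZL} has constructed open sets of metrics for which the minimizers in a given class are not calibrated. We know of no earlier example, valid for all multiples, in a simple Lie group.

We first compute the comass of the relevant forms. They are averages as in \cite{XL},\cite{H}, and bounding an average by the mean of its absolute value is the integral-geometric method of \cite{Le}. To obtain the exact constant we apply that bound to complex planes and use Cauchy's inequalities. We then integrate the structure equations for a calibrated submanifold far enough to reach a contradiction. The last step is to translate these two results into statements about cycles.

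\section{Invariant forms}\label{inv}

The real cohomology of $G$ is the algebra of invariant forms on $\lie{g}$, and the real homology, with the Pontryagin product, is the algebra of invariant multivectors. We identify an oriented plane with a unit simple multivector. The \emph{comass} $\Vert\psi\Vert$ of a form is its maximum on oriented planes. If $\Vert\psi\Vert=1$, the planes where the maximum is attained are \emph{calibrated}. For a homology class $x$ put
$$\Vert x\Vert=\max\{\psi(x):\ \psi\hbox{ invariant},\ \Vert\psi\Vert\le 1\}.$$
Averaging does not increase comass, so this is the mass of the multivector $x$: the least value of $\sum t_i$ over expressions $x=\sum t_i\eta_i$ with $t_i\ge0$ and $\eta_i$ oriented planes.

A cycle will mean a closed integral current, and its volume is its mass. If $x$ is the real class of a cycle then the minimum $\vol(x)$ is attained \cite{FF}. Federer's duality theorem \cite{F}, together with averaging, gives
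\begin{equation}\label{stable}
\vol(kx)\ge k\Vert x\Vert,\qquad \lim_{k\to\infty}\vol(kx)/k=\Vert x\Vert .
\end{equation}

Fix integers $q\ge1$ and $c\ge0$, and put $N=n+q$. We treat two cases together:
$$\begin{array}{lll}
G=SU(N),& H=SU(n),& \F=\C,\ f=2;\\[3pt]
G=SO(N),& H=SO(n)\hbox{ with $n$ odd},& \F=\R,\ f=1.
\end{array}$$
The subgroup $H$ acts on the last $n$ coordinates of $\F^N$, and the norm of a matrix is given by $|A|^2=\frac12\tr A^*A$. Throughout, $n$ is large. The letter $C$ denotes constants depending only on $q$ and $c$, and on the bound $L$ where one is specified.

The orthogonal complement of $\lie{h}$ is $\lie{m}=\lie{p}\oplus\lie{z}$. Here $\lie{p}$ consists of the off-diagonal blocks and has dimension $fnq$. The space $\lie{z}$ consists of the block diagonal elements of $\lie{g}$ whose lower block is scalar, and has dimension at most $q^2$. Put $d=\dim\lie{m}$, orient $\lie{m}$, and let $\mu$ be its unit $d$-vector and $\omega$ its volume form. Forms on $\lie{m}$ or $\lie{h}$ are extended to $\lie{g}$ by orthogonal projection.

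Write $\St_k(A_1,\dots,A_k)$ for the alternating sum of the products of the $A_i$ in all orders. It has trace zero when $k$ is even. The invariant forms are generated, over $\C$, by the \emph{trace forms}
$$\tr\St_{2k+1}(A_0,\dots,A_{2k})=(2k+1)\tr\bigl(A_0\St_{2k}(A_1,\dots,A_{2k})\bigr),\qquad k\ge1,$$
together with the form defined by the Pfaffian when $G=SO(N)$ and $N$ is even. The latter changes sign under a reflection, so the $O(N)$-invariant forms are generated by the trace forms.

Dually, $H_*(G,\R)$ is an exterior algebra on rational primitive generators. These can be chosen orthogonal, and their monomials are then orthogonal \cite{K}. (Two generators of the same degree are separated by a reflection.) The inclusion $i:H\to G$ identifies $H_*(H,\R)$ with the subalgebra generated by some of them. Let $\sigma\in H_d(G,\R)$ be the product of the others. For example $\sigma=x_{2n+1}x_{2n+3}\cdots x_{2N-1}$ in $SU(N)$, where subscripts indicate degrees.

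For $y\in H_c(H,\R)$ define
$$j(y)=\int_G\Ad g\,(\mu\wedge y)\,dg,$$
where Haar measure has total mass one. Applying the Hodge star gives
\begin{equation}\label{star}
\ast j(y)=\pm\, i_*(\ast_{\lie{h}}y).
\end{equation}
The star takes each monomial to a nonzero multiple of the complementary monomial. Hence $j$ is an isomorphism from $H_c(H,\R)$ onto $\sigma\cdot i_*H_c(H,\R)$.

\section{Maximal planes}

\begin{thm}\label{comass}
Fix $q\ge1$ and $c\ge0$, and let $n$ be sufficiently large. For every invariant $c$-form $\beta$ of comass one on $\lie{h}$ there is an invariant $(d+c)$-form $\psi$ of comass one on $\lie{g}$ such that
$$\psi(\mu\wedge\zeta)=\beta(\zeta)\qquad\hbox{for all }\zeta\in\Lambda^c\lie{h}.$$
The planes calibrated by $\psi$ are precisely the conjugates of the planes $\mu\wedge\zeta$ with $\zeta$ calibrated by $\beta$.
\end{thm}

The form will be a multiple of
$$\psi_\alpha=\int_G(\Ad g)^*(\omega\wedge\alpha)\,dg$$
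for a suitable invariant $c$-form $\alpha$ on $\lie{h}$. When $q=1$ and $c=0$ this is the average of the volume form of a sphere considered in \cite{XL},\cite{H}.

\subsection{A determinant integral}

Let $V$ be the matrix formed by the first $q$ columns of $g\in G$, and let $\rho$ be the absolute value of the determinant of its top $q\times q$ block. Put $m=fn/2$. For a positive semidefinite $N\times N$ matrix $S$ define
$$I(S)=\frac1{\kappa_0}\int_G\det(V^*SV)^m\,dg,\qquad \kappa_0=\int_G\rho^{fn}\,dg.$$
The function $I$ is increasing in $S$ and homogeneous of degree $qm$.

Let $Y$ be a random $N\times q$ matrix over $\F$ with density proportional to $\exp(-\tr Y^*Y)$. The Gram--Schmidt process writes $Y=VR$, with $V$ distributed as above and independent of the triangular matrix $R$. It gives $\E\det(Y^*Y)^s=\prod_{i=0}^{q-1}(f(N-i)/2)_s$, where $(a)_s=\Gamma(a+s)/\Gamma(a)$. Comparing this with the same formula for the first $r\ge q$ rows, we find for an orthogonal projection $\Pi_r$ of rank $r$ that
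$$\int_G\det(V^*\Pi_rV)^s\,dg=\prod_{i=0}^{q-1}\frac{(f(r-i)/2)_s}{(f(N-i)/2)_s}.$$
Consequently, as $n\to\infty$ with $r$ fixed,
\begin{equation}\label{gamma}
\kappa_0^{1/m}\to4^{-q},\qquad I(\Pi_r)^{1/m}\to1,\qquad \int_G\rho^{fn-2c-2}\,dg\le C\kappa_0 .
\end{equation}

\begin{lem}\label{moment}
Fix $L>0$.

{\rm (i)} If $\tr S\le L$ and $s_1\ge s_2\ge\cdots$ are the eigenvalues of $S$, then $I(S)^{1/m}\le s_1\cdots s_q+o(1)$, uniformly in $S$.

{\rm (ii)} There is $\epsilon>0$, depending only on $q$, such that $I(\diag(1_q,D))\le C$ whenever $0\le D\le\epsilon$ and $\tr D\le L$.
\end{lem}
\begin{proof}
(i) Let $\Pi_r$ project onto the first $r$ eigenvectors. Then $S\le S\Pi_r+L/r$, and the Cauchy--Binet formula gives
$$\det(V^*SV)\le s_1\cdots s_q\det(V^*\Pi_rV)+C/r.$$
By Minkowski's inequality,
$$I(S)^{1/m}\le s_1\cdots s_q\,I(\Pi_r)^{1/m}+C\kappa_0^{-1/m}/r.$$
Use (\ref{gamma}), letting first $n$ and then $r$ tend to infinity.

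(ii) Split $Y$ into its top $q$ rows $Y_1$ and the remainder $Y_2$. Put $Q=Y_1^*Y_1$ and $v=\tr Y_2^*DY_2$. Then
$$I(\diag(1_q,D))=\frac{\E\det(Q+Y_2^*DY_2)^m}{\E\det Q^m}\le\frac{\E\det(Q+v1_q)^m}{\E\det Q^m},$$
and
$$\det(Q+v1_q)\le\det Q+\sum_{k=1}^q\binom qk v^k(\tr Q)^{q-k}.$$
We have $\E(\tr Q)^s=(fq^2/2)_s$. By Stirling's formula the $L^m$ norm of $(\tr Q)^k$ is at most $Cm^k$ for $k\le q$, while that of $\det Q$ is at least $m^q/C$. Minkowski's inequality in the variable $Y_1$ therefore bounds the ratio by
$$\E(1+Cv/m)^{qm}\le\E\, e^{C_1v}=\det(1-C_1D)^{-fq/2},$$
with $C_1$ depending only on $q$. Take $\epsilon=1/(2C_1)$.
\end{proof}

\subsection{An upper bound}

Extend forms complex-linearly to the abstract complexification $\lie{g}\otimes\C$, with its Hermitian norm. To vectors $A_a=A_a'+\sqrt{-1}A_a''$, where $1\le a\le d+c$ and $A_a',A_a''\in\lie{g}$, associate the matrix
\begin{equation}\label{S}
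S=\frac1{fn}\sum_a\bigl((A_a')^*A_a'+(A_a'')^*A_a''\bigr).
\end{equation}

\begin{lem}\label{upper}
Suppose that $\tr S\le L$ and that the linear map $\C^{d+c}\to\lie{g}\otimes\C$ defined by the $A_a$ has operator norm at most $b$. Then
$$|\psi_\alpha(A_1,\dots,A_{d+c})|\le C\kappa_0\Vert\alpha\Vert\,b^c\,I(S).$$
\end{lem}
\begin{proof}
It is enough to prove that
$$|(\omega\wedge\alpha)(A_1,\dots,A_{d+c})|\le C\Vert\alpha\Vert b^c(\det S_0)^m,$$
where $S_0$ is the upper $q\times q$ block of $S$. We can then apply this to the vectors $\Ad g^{-1}A_a$ and integrate.

A unitary recombination of the $A_a$ changes neither side, so we may assume that the last $c$ of them lie in $\lie{h}\otimes\C$. The left side is then $|\omega(A_1,\dots,A_d)|\,|\alpha(A_{d+1},\dots,A_{d+c})|$. Expanding in real and imaginary parts bounds the second factor by $\Vert\alpha\Vert(\sqrt2\,b)^c$.

For the first factor choose an orthonormal basis of $\F^q$ in which $S_0$ is diagonal. For $A\in\lie{g}$ and $i\le q$, the entries of the $i$th column on and below the diagonal provide $d_i=f(N-i+1)-1$ real coordinates. Together these define a map $\lie{g}\to\R^d$ with kernel $\lie{h}$. It takes $\lie{p}$ and $\lie{z}$ to orthogonal subspaces, is isometric on $\lie{p}$, and on $\lie{z}$ shrinks lengths by a factor of at most $(1+q/n)^{1/2}$. So $|\omega|$ is at most $C$ times the absolute value of the determinant in these coordinates. Hadamard's inequality, followed by the inequality of the means in each group of $d_i$ coordinates, gives
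$$|\omega(A_1,\dots,A_d)|\le C\prod_{i=1}^q\Bigl(\frac{fn}{d_i}S_{ii}\Bigr)^{d_i/2}.$$
Since $fn\le d_i\le fn+2q$ and $S_{ii}\le L$, this is at most $C(\det S_0)^m$.
\end{proof}

\subsection{Planes containing $\lie{m}$}

Define an $H$-invariant form on $\lie{h}$ by $\alpha'(\zeta)=\psi_\alpha(\mu\wedge\zeta)$.

\begin{lem}\label{lower}
There is a number $\kappa\ge\kappa_0$, independent of $\alpha$, such that
$$\Vert\alpha'-\kappa\alpha\Vert\le Cn^{-1/2}\kappa\Vert\alpha\Vert.$$
Moreover $\psi_\alpha$ vanishes on $\Lambda^{d-1}\lie{m}\wedge\Lambda^{c+1}\lie{h}$.
\end{lem}
\begin{proof}
Write the lower $n\times n$ block of $g$ in polar form $uP$. For almost all $g$ we have $\det P=\rho>0$ and $\rho\le P\le1$, and $1-P$ has rank $q$. Let $T(B)$ be the trace-free part of $PBP$, for $B\in\lie{h}$. Then $T$ is symmetric, $\rho^2\le T\le1$, and the $\lie{h}$--$\lie{h}$ block of $\Ad g$ is $\Ad u\circ T$. The automorphism $\Ad u$ of $\lie{h}$ is inner; in the real case this is because $n$ is odd.

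In a special orthogonal matrix, complementary diagonal blocks have the same determinant, and the Schur complement of one is the inverse transpose of the other. Therefore
$$(\omega\wedge\alpha)\bigl(\Ad g\,(\mu\wedge\zeta)\bigr)=\det T\cdot\alpha(T^{-1}\zeta).$$
Diagonalizing $P$ gives $\det T=\rho^{n-1}$ in the real case. In the complex case $T$ is the compression to a hyperplane of an operator on $\lie{u}(n)$ with determinant $\rho^{2n}$, and $\det T=\rho^{2n}\tr(P^{-2})/n$. In both cases
$$\rho^{fn}\le\det T\le\rho^{fn-2}.$$
Set $\kappa=\int_G\det T\,dg\ge\kappa_0$.

Let $\Pi$ project onto the image of $1-P$. Then $|TB-B|\le2|\Pi B|$, so $|T^{-1}B-B|\le2\rho^{-2}|\Pi B|$. If $\zeta$ has orthonormal basis $z_1,\dots,z_c$, replacing one vector at a time gives
$$|\alpha(T^{-1}\zeta)-\alpha(\zeta)|\le2\Vert\alpha\Vert\rho^{-2c}\sum_k|\Pi z_k|.$$
Conditional on $\rho$ the distribution of $\Pi$ is $H$-invariant, so $|\Pi z_k|^2$ has conditional mean $q/n$. The first assertion now follows from the last inequality in (\ref{gamma}).

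The second says that $\iota_X(\ast\psi_\alpha)$ restricts to zero on $\lie{h}$ for each $X\in\lie{m}$. Up to sign $\ast\psi_\alpha$ is the average of $\ast_{\lie{h}}\alpha$. In the real case it is therefore fixed by reflection in the first coordinate. So in both cases it is a polynomial in the trace forms, and it suffices to check the assertion for these. But for $B_i\in\lie{h}$ we have $\tr(X\St_{2k}(B_1,\dots,B_{2k}))=0$, because the lower block of $X$ is scalar and $\St_{2k}$ has trace zero.
\end{proof}

\subsection{Proof of Theorem \ref{comass}}

By Lemma \ref{lower}, for large $n$ the map $\alpha\mapsto\alpha'/\kappa$ is invertible on invariant $c$-forms. There is thus an $\alpha$ with $\alpha'=\kappa\beta$ and $\Vert\alpha\Vert\le2$. Put $\psi=\psi_\alpha/\kappa$. Then $\psi(\mu\wedge\zeta)=\beta(\zeta)$, and Lemma \ref{upper} reads
\begin{equation}\label{bound}
|\psi(A_1,\dots,A_{d+c})|\le Cb^cI(S).
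\end{equation}
Let $\eta$ be a plane with $\psi(\eta)\ge1$. The theorem follows if we show that $\eta$ contains a conjugate of $\lie{m}$. With $P_\eta$ denoting orthogonal projection onto $\eta$, this means the vanishing of
$$\delta=d-\max_{g\in G}\tr(P_\eta P_{\Ad g\,\lie{m}}).$$

We show first that $\delta=o(n)$, uniformly in $\beta$ and $\eta$. Apply (\ref{bound}) to an orthonormal basis of $\eta$. Here $b=1$ and $\tr S=2(d+c)/(fn)$ is bounded, so $I(S)\ge1/C$. Lemma \ref{moment}(i) gives $s_1\cdots s_q\ge1-o(1)$, and hence $s_1+\dots+s_q\ge q-o(1)$. Conjugate so that the corresponding eigenvectors are the first $q$ coordinate vectors $e_i$. Bessel's inequality for the entries of the upper block gives
$$fn(s_1+\dots+s_q)=\sum_a\sum_{i\le q}|A_ae_i|^2\le\tr(P_\eta P_{\lie{p}})+C.$$
Since $d\le fnq+q^2$, the claim follows.

Now conjugate $\eta$ so that the maximum defining $\delta$ occurs at $g=1$. Take the singular value decomposition of the projection $\eta\to\lie{m}$. It gives an orthonormal basis $X_1,\dots,X_d$ of $\lie{m}$ and an orthonormal basis
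$$\gamma_1X_1+B_1,\ \dots,\ \gamma_dX_d+B_d,\ z_1,\ \dots,\ z_c$$
of $\eta$, where $0\le\gamma_a\le1$ and the $B_a,z_k$ are mutually orthogonal vectors in $\lie{h}$. We have $\delta=\sum|B_a|^2=\sum(1-\gamma_a^2)$.

Differentiating at the maximum gives $\sum\gamma_a[X_a,B_a]=0$. If $X_a$ has lower left block $w_a$ and lower right block $\nu_a1_n$, this says that $\sum\gamma_aB_aw_a=0$. Consequently
\begin{equation}\label{cross}
\sum\gamma_a(X_aB_a+B_aX_a)=2\sum\gamma_a\nu_aB_a.
\end{equation}
The number $-n\nu_a$ is the trace of the upper block of $X_a$, so $\sum|\nu_a|^2\le C/n^2$. Thus (\ref{cross}) lies in the lower block and has norm at most $C\sqrt\delta/n$.

Suppose that $\delta>0$, and consider the polynomial
$$F(t)=\psi(\gamma_1X_1+tB_1,\dots,\gamma_dX_d+tB_d,z_1,\dots,z_c).$$
We have $|F(1)|\ge1$ and $|F(0)|\le\prod\gamma_a\le e^{-\delta/2}$, and $F'(0)=0$ by Lemma \ref{lower}. Define $R>0$ by $4(c+1)R^2=\epsilon fn$, with $\epsilon$ as in Lemma \ref{moment}(ii). For complex $t$ with $|t|=R/\sqrt\delta$, apply (\ref{bound}) to the vectors $\gamma_aX_a+tB_a$ and $Rz_k$. They are orthogonal and have length at most $2R$, so we may take $b=2R$. Their matrix (\ref{S}) satisfies
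\begin{align*}
fnS={}&\sum\gamma_a^2X_a^*X_a-{\rm Re}\,t\sum\gamma_a(X_aB_a+B_aX_a)\\
&+|t|^2\sum B_a^*B_a+R^2\sum z_k^*z_k.
\end{align*}
The sum of $X^*X$ over an orthonormal basis of $\lie{p}$ is $\diag(fn1_q,fq1_n)$. Hence the first two terms together are at most $\diag((fn+C)1_q,C1_n)$. The last two are positive semidefinite, lie in the lower block, and have total trace $2(c+1)R^2=\epsilon fn/2$. So for large $n$
$$S\le(1+C/n)\diag(1_q,D),\qquad 0\le D\le\epsilon,\qquad\tr D\le C.$$
Lemma \ref{moment}(ii) gives $I(S)\le C$. The factors $R^c$ on the two sides of (\ref{bound}) cancel, and we obtain
$$|F(t)|\le C\qquad\hbox{for }|t|=R/\sqrt\delta.$$
Because $\delta=o(n)$, this circle has radius at least $2$. Cauchy's inequalities for the coefficients of degree at least two now give
$$1\le|F(1)|\le e^{-\delta/2}+C\delta/n.$$
If $0<\delta\le1$ the right side is at most $1-\delta/4+C\delta/n$, and if $\delta\ge1$ it is at most $e^{-1/2}+o(1)$. Both are less than $1$ for large $n$. Hence $\delta=0$.\hfill$\Box$

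\section{Calibrated submanifolds}

We regard $\psi$ as a bi-invariant form on $G$ and identify tangent spaces with $\lie{g}$ by left translation.

\begin{thm}\label{none}
Fix $q\ge1$. Fix $c\ge1$ in the unitary case and take $c=3$ in the orthogonal case. For sufficiently large $n$, none of the forms $\psi$ of Theorem \ref{comass} calibrates a nonempty smooth submanifold of $G$, compact or not.
\end{thm}

\subsection{A bound on the rank}

Consider first the orthogonal case, where $\beta$ is a multiple of the Cartan form. The calibrated planes are highest root subalgebras \cite{T}: copies of $\lie{su}(2)$ acting on some $\R^4\subset\R^n$ by multiples of complex structures. Every nonzero element $B$ of such a plane satisfies
\begin{equation}\label{su2}
{\rm rank}\,B=4,\qquad 4\tr B^4=(\tr B^2)^2.
\end{equation}
In the unitary case we do not know the planes calibrated by a general $\beta$, but the following is enough.

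\begin{lem}\label{rank}
There is a number $r$, depending only on $c$, with the following property. If $\zeta\subset\lie{su}(n)$ is calibrated by an invariant $c$-form, then the common kernel of its elements has codimension at most $r$ in $\C^n$.
\end{lem}
\begin{proof}
We may assume that $n>c$. The monomials of degree $c$ in the trace forms are linearly independent on $\lie{su}(c+1)$. So the coefficients of a form $\beta$ of comass one are bounded independently of $n$.

Let $z_1,\dots,z_c$ be an oriented orthonormal basis of $\zeta$. If $z_a$ is replaced by $B\in\lie{su}(n)$, the value of $\beta$ becomes $\tr(BG_a)$. Here $G_a$ is a linear combination, with bounded coefficients, of matrices $\St_{2k}(z_{i_1},\dots,z_{i_{2k}})$ with $k\ge1$. Since $\zeta$ is a maximum, the same value is $\langle B,z_a\rangle=-\frac12\tr(Bz_a)$. As $G_a$ has trace zero, $z_a=-2G_a$. Collecting terms according to their last factor gives
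$$z_a=\sum_bM_{ab}z_b.$$
Each $M_{ab}$ is a combination of nonempty products of the $z_i$, so its Hilbert--Schmidt norm is bounded independently of $n$. The operator $M=(M_{ab})$ on $(\C^n)^c$ is the identity on the image of $v\mapsto(z_1v,\dots,z_cv)$. The dimension of that image is therefore at most $\tr M^*M$.
\end{proof}

In the orthogonal case we put $r=4$.

\subsection{The structure equations}

Suppose that $Z$ is calibrated by $\psi$. The argument is local. In the unitary case replace $Z$ by its product with a small arc of scalar matrices in $U(N)$, and work in $\lie{u}(N)$.

Write $A_W$ for the compression of a matrix $A$ to a subspace $W$. By Theorem \ref{comass}, at each $g\in Z$
\begin{equation}\label{tangent}
g^{-1}T_gZ=\{A:\ A_W\in\hat\zeta\}.
\end{equation}
Here $W\subset\F^N$ has dimension $n$, and $\zeta$ is a plane of endomorphisms of $W$ conjugate to one calibrated by $\beta$. In the orthogonal case $\hat\zeta=\zeta$, and in the unitary case $\hat\zeta=\zeta\oplus\sqrt{-1}\,\R1_W$. Note that an element of $\hat\zeta$ of rank less than $n-r$ lies in $\zeta$.

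The subspace $W$ depends smoothly on $g$. Indeed the sum of $A^*A$ over an orthonormal basis of (\ref{tangent}) preserves $W$, is at most $C$ on $W$, and is at least $fn$ on $W^\perp$.

\begin{lem}\label{compress}
For each $g\in Z$ there is a linear space $\lie{t}$ of skew-adjoint $N\times N$ matrices such that $\lie{t}_{W(g)}=\hat\zeta(g)$ and the following holds. Every $W'$ sufficiently near $W(g)$ is $W(g')$ for some $g'\in Z$ with $\lie{t}_{W'}=\hat\zeta(g')$.
\end{lem}
\begin{proof}
Choose smooth orthonormal frames $E$ for $W$ and $V$ for $W^\perp$, regarded as $N\times n$ and $N\times q$ matrices. Put $\tilde E=gE$ and $\tilde V=gV$, and define matrix-valued 1-forms on $Z$ by
$$dE=Ea+Vu,\qquad d\tilde E=\tilde E\tilde a+\tilde V\tilde u.$$
Set
$$\theta=\tilde a-a=E^*(g^{-1}dg)E,\qquad p=\tilde u-u=V^*(g^{-1}dg)E,\qquad\lambda=\tilde u+u.$$
By (\ref{tangent}) the image of $\theta$ is $\hat\zeta$, expressed in the frame $E$. Its kernel ${\mathcal D}$ is a distribution which $p$ maps onto the space of $q\times n$ matrices.

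We have $d\theta=d\tilde E^*\wedge d\tilde E-dE^*\wedge dE$. On ${\mathcal D}$, where $\tilde a=a$, this becomes
\begin{equation}\label{dtheta}
d\theta=\tilde u^*\wedge\tilde u-u^*\wedge u=\tfrac12(p^*\wedge\lambda+\lambda^*\wedge p).
\end{equation}
For sections $\xi_1,\xi_2$ of ${\mathcal D}$, the matrix $d\theta(\xi_1,\xi_2)=-\theta([\xi_1,\xi_2])$ lies in $\hat\zeta$ and has rank at most $4q$. It therefore lies in $\zeta$. Let $K\subset\F^n$ be the common kernel of $\zeta$, and use subscripts for evaluation on $\xi_1,\xi_2$. For $w\in K$ we obtain
\begin{equation}\label{linear}
p_1^*\lambda_2w-p_2^*\lambda_1w+\lambda_1^*p_2w-\lambda_2^*p_1w=0.
\end{equation}

We solve this equation at a point. Take $w\ne0$ in $K$ and suppose that $p_1w=0$. Choose $\xi_2$ so that $p_2w=0$ and $p_2^*$ is injective, with image meeting that of $p_1^*$ in zero. Then (\ref{linear}) forces $\lambda_1w=0$. Hence $\lambda w=J_w(pw)$ on ${\mathcal D}$, for some real-linear endomorphism $J_w$ of $\F^q$.

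Keeping $p_1w=0$ and letting $\xi_2$ be arbitrary, we get $p_1^*J_w+\lambda_1^*=0$. Taking $p_1^*$ injective shows that $J_w$ is $\F$-linear. Thus
$$\lambda_1=-J_w^*p_1\qquad\hbox{whenever }p_1w=0.$$
Any two vectors of $K$ are annihilated by some $p_1$ of rank $q$, so $J_w=J$ is independent of $w$. Every $p_1$ annihilates some nonzero vector of $K$, since $\dim K>q$. Therefore $\lambda=-J^*p$ on all of ${\mathcal D}$. Comparison with $\lambda w=Jpw$ gives
$$J^*=-J,\qquad\lambda=Jp\quad\hbox{on }{\mathcal D}.$$
The second equation shows that $J$ is smooth. Now (\ref{dtheta}) vanishes, so ${\mathcal D}$ is integrable.

On ${\mathcal D}$ we have $u=\frac12(J-1)p$, which is surjective. Since $u$ is the derivative of $W$, the map $W$ is a submersion from each leaf to the Grassmannian. We also have $\tilde u=\tau u$ on ${\mathcal D}$, where $\tau=(J+1)(J-1)^{-1}$ is unitary (or orthogonal). Define a map from $Z$ to $U(N)$ or $O(N)$ by
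$$h=\tilde EE^*+\tilde V\tau V^*.$$
Differentiating $hE=\tilde E$ gives
\begin{equation}\label{dh}
(h^{-1}dh)E=E\theta+V(\tau^{-1}\tilde u-u).
\end{equation}
In particular $dh\,E=0$ on a leaf. Differentiating again along the leaf gives $(dh\,V)\wedge u=0$, that is $(dh\,V)_1u_2=(dh\,V)_2u_1$. Given $\xi_1$, choose $u_2$ of rank $q$ with row space meeting that of $u_1$ in zero. It follows that $(dh\,V)_1=0$. So $h$ is constant on the leaves.

By (\ref{dh}), $E^*(h^{-1}dh)E=\theta$ on all of $TZ$. Hence $\ker dh={\mathcal D}$, and $h$ factors through the local leaf space. The image $\lie{t}$ of $h^{-1}dh$ is therefore constant along the leaf through $g$. At each point of that leaf its compression to $W$ is the image of $\theta$, which is $\hat\zeta$.
\end{proof}

Fix $g$ and choose $A\in\lie{t}$ such that $A_{W(g)}$ is a nonzero element of $\zeta(g)$. This is possible because $c>0$. Adding $q$ rows and columns increases rank by at most $2q$, so $A$ has rank at most $r+2q$. We complete the proof of Theorem \ref{none} by showing that no such matrix exists.

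\subsection{The case $SU(N)$}

For $W'$ near $W(g)$, the matrix $A_{W'}$ lies in $\hat\zeta(g')$ and has rank at most $r+2q<n-r$. So it lies in $\zeta(g')$ and has trace zero. By analyticity $\tr A_{W'}=0$ for every $n$-dimensional subspace $W'$. The orthogonal projections of rank $n$ span the Hermitian matrices, so $A=0$, a contradiction.

\subsection{The case $SO(N)$}

For $W'$ near $W(g)$, the matrix $A_{W'}$ has rank at most four and satisfies the trace identity in (\ref{su2}). By analyticity both statements hold for every $W'$. Taking $W'$ to contain the image of $A$ shows that $A$ has rank four. Now take $W'$ to be the sum of a 3-dimensional subspace of the image of $A$ and an $(n-3)$-dimensional subspace of its kernel. Then $B=A_{W'}$ has rank two, so $2\tr B^4=(\tr B^2)^2\ne0$. This contradicts the trace identity.\hfill$\Box$

\section{Volume-minimizing cycles}

\begin{thm}\label{main}
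Fix $q\ge1$. Fix $c\ge1$ in the unitary case and take $c=3$ in the orthogonal case. For sufficiently large $n$, every nonzero integral class $x$ in $\sigma\cdot i_*H_c(H,\R)$ satisfies
$$\vol(kx)>k\Vert x\Vert\qquad\hbox{for all }k\ge1.$$
The same holds in every compact connected group locally isomorphic to $G$. In particular all but finitely many compact simple Lie groups of types $A$, $B$ and $D$ have such a class.
\end{thm}
\begin{proof}
By Section \ref{inv}, $x=j(y)$ for some nonzero $y\in H_c(H,\R)$. Choose an invariant $\beta$ of comass one with $\beta(y)=\Vert y\Vert$, and let $\psi$ be given by Theorem \ref{comass}. Neither wedging with $\mu$ nor averaging increases mass, so
\begin{equation}\label{isom}
\Vert x\Vert\le\Vert y\Vert=\beta(y)=\psi(x)\le\Vert x\Vert.
\end{equation}
If $\vol(kx)=k\Vert x\Vert$, a cycle of least volume in $kx$ is therefore calibrated by $\psi$. A mass-minimizing integral current is a smooth submanifold, with multiplicities, outside a closed set of codimension at least two \cite{A}. This contradicts Theorem \ref{none}.

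The argument uses only the Lie algebra and the local statement of Theorem \ref{none}, so it applies to locally isomorphic groups. The subspace $\sigma\cdot i_*H_c(H,\R)$ is rational, and it is nonzero when $c=3$. For the last assertion take $q=1$ for $SU(N)$ and for $SO(N)$ with $N$ even, and $q=2$ for $SO(N)$ with $N$ odd.
\end{proof}

These first examples have dimension $2N+2$ in $SU(N)$, dimension $N+2$ in $SO(N)$ for $N$ even, and dimension $2N$ in $SO(N)$ for $N$ odd. In the unitary case the theorem provides classes for $c=3$, $c=5$ and every $c\ge7$.

For such a class, let $T_k$ be a cycle of least volume in $kx$. By (\ref{stable}) and (\ref{isom}), the mean of $\psi$ over the tangent planes of $T_k$ tends to $1$. Those planes therefore converge in measure to the set described in Theorem \ref{comass}, although no open piece of any $T_k$ is tangent to that set.

Nor can the $T_k$ be assembled from translates of finitely many cycles $C_1,\dots,C_s$ with additive volumes. If $x$ is in the span of their classes, the minimum of $\sum|t_i|\vol(C_i)$ subject to $\sum t_i[C_i]=x$ is attained, where $\vol(C_i)$ denotes the volume of the cycle. It is strictly greater than $\Vert x\Vert$, since equality would make some $\pm C_i$ calibrated by $\psi$. The limit in (\ref{stable}) could then not be reached.

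The Hodge duals of our forms behave in the opposite way.

\begin{thm}\label{dual}
Fix $q\ge1$ and $c\ge0$. For sufficiently large $n$, every cycle of codimension $c$ in $H$ which is calibrated in $H$ is also calibrated in $G$.
\end{thm}
\begin{proof}
The chain (\ref{isom}) uses only Theorem \ref{comass}, and shows that $j$ preserves norms. The Hodge star also preserves mass. By (\ref{star}), so does $i_*$ in degree $\dim H-c$. A cycle whose volume equals the norm of its class in $H$ thus has the same property in $G$.
\end{proof}

The proof applies equally to spin groups. For example Tasaki's codimension three cycle in $SU(n)$, or in $Spin(n)$ with $n$ odd, remains volume-minimizing in $SU(n+q)$ or $Spin(n+q)$.

\section{Conclusion}

In the unitary and orthogonal groups of large rank, calibrated cycles do not solve the Plateau problem in every homology class, even after passing to multiples. The obstruction is local, and it already appears for the product of the Cartan form with one other generator.

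We have not computed the rank beyond which the theorems hold, and we make no claim for the symplectic or exceptional groups. The arguments also leave open Hitchin's conjecture that each summand for the principal three-dimensional subgroup carries a nonzero invariant form. For $\lie{sl}_n$ this has been proved in prime degree by Jia \cite{J}.

\end{document}
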